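\documentclass[11pt,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bN{\mathbb{N}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bH{\mathbb{H}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\bv{\boldsymbol{v}}
\newcommand\ep{\varepsilon}

\begin{document}

\title[A short proof for super-linear SPDEs with a colored noise]{A short proof of global solvability for stochastic partial differential equations with a super-linear diffusion coefficient and a colored noise}
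\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Choi and Han on existence, uniqueness, and H\"older regularity for
$$
du=(a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu)\,dt+\xi|u|^{1+\lambda}\,dF,\quad (t,x)\in(0,\infty)\times\bR^d,
$$
where the coefficients are random and $F$ is a spatially homogeneous colored noise. We truncate the mass of the solution instead of its height. The truncated equation is globally Lipschitz, and no non-explosion estimate is needed beyond the supermartingale bound for the mass. Nonnegativity follows path by path from a deterministic maximum principle, without approximating the noise.
\end{abstract}

\maketitle

\section{Introduction}

A stochastic partial differential equation (SPDE) whose diffusion coefficient grows faster than linearly may explode in finite time, and a basic question is how much growth a given noise permits. This article concerns the Cauchy problem
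\begin{equation}\label{eq:intro}
du=\cL u\,dt+\xi|u|^{1+\lambda}\,dF,\quad (t,x)\in(0,\infty)\times\bR^d;\quad u(0,\cdot)=u_0\geq0,
\end{equation}
where $\lambda\geq0$ and $\cL u:=a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu$. All coefficients may depend on $(\omega,t,x)$, and the Gaussian noise $F$ has the formal covariance $\delta_0(t-s)f(x-y)$.

We first recall the earlier work. For the one-dimensional heat equation with space-time white noise, Mueller \cite{Mu} proved global existence for $\lambda<1/2$, using the fact that the mass $\|u(t)\|_{L_1}$ is a nonnegative local supermartingale. Krylov \cite[Section 8.4]{Kr} combined this fact with his $L_p$-theory and allowed random coefficients. Ferrante and Sanz-Sol\'e \cite{FS} applied that theory to colored noises with Lipschitz diffusion coefficients. Choi and Han \cite[Theorem 3.10]{CH} then proved the global solvability of \eqref{eq:intro} in every dimension. Later articles treat dissipative drifts \cite{HY}, nonlocal operators and larger ranges of $\lambda$ \cite{CHP}, and the endpoint exponent on bounded domains \cite{SZ}. Recently, Agresti, Germ, and Veraar obtained sharp $L_q$-estimates for multiplication by a rough noise \cite{AGV1}. They used them to build a local theory for power nonlinearities \cite{AGV2}, in which positivity is proved by approximation and comparison.

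The proof in \cite{CH} follows Krylov's scheme. The nonlinearity is cut off at height $m$, and a solvability theorem is established for equations whose noise coefficient lies in $L_s$. Nonnegativity is obtained by approximating the noise and the initial data and invoking the stochastic maximum principle \cite{Kr07}. Finally, a second family of stopping times and a moment estimate convert the bound on the mass into a bound on $\sup|u|$ that is uniform in $m$.

Our purpose is to prove the full theorem of Choi and Han by a shorter route. There are three simplifications.

First, we truncate the mass. On a ball of $L_1$, the map $u\mapsto|u|^{1+\lambda}$ is Lipschitz from $L_p$ to $L_q$, where $1/q=1/p+\lambda$. Lowering $u$ by a suitable constant and taking the positive part is a Lipschitz retraction of $L_p$ onto the nonnegative part of that ball. Hence the truncated equation is globally Lipschitz, and it agrees with \eqref{eq:intro} until the mass is large. The theory with $L_s$ coefficients and the non-explosion estimate \cite[Theorem 3.5 and Lemma 5.6]{CH} are no longer needed.

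Second, the truncated noise vanishes on the open set $\{u<0\}$. On this set almost every path solves $u_t=\cL u$, so a deterministic maximum principle shows that the set is empty. This replaces both the approximation argument of \cite[Appendix A]{CH} and the stochastic maximum principle behind it.

Third, we estimate the noise with the heat kernel and the inequality $2ab\leq a^2+b^2$. This replaces the analysis of convolution powers of the Bessel kernel in \cite[Lemmas 4.3 and 4.4]{CH}.

Each of these devices has antecedents. The retraction is the soft thresholding that computes Euclidean projections onto $l_1$-balls \cite{DSSC}. Switching off the noise at negative values is a familiar way to keep a one-dimensional diffusion nonnegative. Our noise estimate is a Schur test, and bounds of the same kind appear in \cite{Kr,FS,CH,AGV1}. The supermartingale argument for the mass is that of \cite{Mu,Kr,CH}. From the theory of SPDEs we quote only Krylov's embedding theorem and his theorem on Lipschitz equations (Theorems \ref{thm:embedding} and \ref{thm:krylov}), both of which are also used in \cite{CH}.

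Section \ref{sec:prelim} describes the noise and the function spaces, and Section \ref{sec:main} states the results. The truncated equation is solved in Section \ref{sec:lip}, and the truncation is removed in Section \ref{sec:super}. The deterministic maximum principle is proved in Appendix \ref{sec:app}.

The following notation is used throughout. Repeated indices $i,j$ are summed, and $a^{\pm}:=\max\{\pm a,0\}$. Functions are real-valued, $(\cdot,\cdot)$ is the pairing on $\bR^d$, and $\cS$ is the Schwartz space. By $C_0$ we denote the continuous functions on $\bR^d$ that vanish at infinity, with the supremum norm. The letter $N$ denotes finite constants that may change from line to line. Finally,
$$
\rho_t(x):=(4\pi t)^{-d/2}e^{-|x|^2/(4t)},\qquad
\cL^*\phi:=(a^{ij}\phi)_{x^ix^j}-(b^i\phi)_{x^i}+c\phi .
$$

\section{Preliminaries}\label{sec:prelim}

Let $(\Omega,\cF,\bP)$ be a complete probability space with a filtration $\{\cF_t\}$ satisfying the usual conditions, and let $\cP$ be its predictable $\sigma$-field.

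\subsection{Spatially homogeneous colored noise}

The covariance $f$ is a nonnegative and nonnegative definite tempered distribution. Thus it is given by a symmetric tempered measure $\mu\geq0$, and
$$
\langle\phi,\psi\rangle_f:=\int_{\bR^d}\int_{\bR^d}\phi(y)\psi(y-z)\,dy\,\mu(dz)
$$
is a translation invariant semi-inner product on $\cS$. Choose an orthonormal basis $\{e_k\}\subset\cS$ of the associated Hilbert space, and put
$$
v_k:=f*e_k,\qquad \bv:=(v_1,v_2,\dots),
$$
completing the sequence by zeros if it is finite. Each $v_k$ is smooth and bounded. As in \cite{FS,CH}, the differential $dF$ means $\sum_kv_k\,dw^k_t$, where the $w^k$ are independent Wiener processes relative to $\{\cF_t\}$. Since $(\phi,v_k)=\langle\phi,e_k\rangle_f$, Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_k(\phi,v_k)^2\leq\langle\phi,\phi\rangle_f,\quad\phi\in\cS.
\end{equation}

\subsection{Stochastic Banach spaces}

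For $p\geq2$ and $\gamma\in\bR$, let $H_p^\gamma:=(1-\Delta)^{-\gamma/2}L_p(\bR^d)$, and let $H_p^\gamma(l_2)$ be its $l_2$-valued counterpart. For a bounded stopping time $\tau$, let $\bH_p^\gamma(\tau)$ be the space of predictable $H_p^\gamma$-valued processes with $\bE\int_0^\tau\|u(t)\|_{H_p^\gamma}^p\,dt<\infty$, and define $\bH_p^\gamma(\tau,l_2)$ likewise. Set $U_p^\gamma:=L_p(\Omega,\cF_0;H_p^{\gamma-2/p})$.

\begin{defn}
A process $u\in\bH_p^\gamma(\tau)$ belongs to $\cH_p^\gamma(\tau)$ if there are $u_0\in U_p^\gamma$, $h\in\bH_p^{\gamma-2}(\tau)$, and $g\in\bH_p^{\gamma-1}(\tau,l_2)$ such that, for each $\phi\in C_c^\infty$, almost surely
$$
(u(t),\phi)=(u_0,\phi)+\int_0^t(h(s),\phi)\,ds+\sum_k\int_0^t(g^k(s),\phi)\,dw^k_s,\quad t\leq\tau.
$$
It belongs to $\cH_{p,loc}^\gamma$ if it belongs to $\cH_p^\gamma(\tau_n)$ for some bounded stopping times $\tau_n\uparrow\infty$.
\end{defn}

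By density, the identity also holds for $\phi\in\cS$. All SPDEs below are understood in this sense.

\begin{thm}[{\cite[Theorem 7.2]{Kr}}]\label{thm:embedding}
Let $\tau$ be a bounded stopping time, $u\in\cH_p^\gamma(\tau)$, and $1/p<\alpha<\beta<1/2$. Then $u\in C^{\alpha-1/p}([0,\tau];H_p^{\gamma-2\beta})$ almost surely.
\end{thm}

If $0<\gamma<1$ and $p>(d+2)/\gamma$, there exist $\alpha,\beta$ with
\begin{equation}\label{eq:ab}
\frac1p<\alpha<\beta<\frac\gamma2-\frac d{2p}.
\end{equation}
For all such $\alpha,\beta$, the Sobolev embedding then shows that every $u\in\cH_p^\gamma(\tau)$ satisfies
\begin{equation}\label{eq:paths}
u\in C^{\alpha-1/p}\big([0,\tau];L_p\cap C_0\cap C^{\gamma-2\beta-d/p}\big)\quad\text{(a.s.)}.
\end{equation}
We always work with this continuous version.

\section{Main results}\label{sec:main}

Our hypotheses are those of \cite[Theorem 3.10]{CH}.

\begin{assumption}\label{ass:coeff}
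The functions $a^{ij},b^i,c,\xi$ are $\cP\times\cB(\bR^d)$-measurable, and $a^{ij},b^i,c$ are twice continuously differentiable in $x$. There is a constant $K$ such that, for all $\omega,t,x$ and $\zeta\in\bR^d$,
$$
a^{ij}\zeta^i\zeta^j\geq K^{-1}|\zeta|^2,\qquad
|a^{ij}(t,\cdot)|_{C^2}+|b^i(t,\cdot)|_{C^2}+|c(t,\cdot)|_{C^2}+\|\xi(t,\cdot)\|_{L_\infty}\leq K.
$$
\end{assumption}

Symmetrizing does not change $\cL$, so we take $a^{ij}=a^{ji}$.

\begin{assumption}\label{ass:exp}
One of the following holds:
\begin{enumerate}[(i)]
\item $d=1$, $0\leq\lambda<\frac12$, and $0<\gamma<\frac12-\lambda$;
\item $d\geq2$, $0\leq\lambda<\frac1{2d}$, $0<\gamma<\frac12\wedge(1-2d\lambda)$, and
\begin{equation}\label{eq:mu}
\int_{|x|<1}|x|^{\frac{1-\gamma-d}{1-2\lambda}}\,\mu(dx)<\infty;
\end{equation}
\item $f$ is a continuous function, $d\geq1$, $0\leq\lambda<\frac1d$, and $0<\gamma<\frac12\wedge(1-d\lambda)$.
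\end{enumerate}
In every case, $\frac{d+2}{\gamma}<p<\infty$.
\end{assumption}

In case (iii) we have $0\leq f\leq f(0)$, since $f$ is nonnegative definite.

\subsection{The Lipschitz case}

Let $n\in\bN$ and $u\in L_p$. The function $\ell\mapsto\int(u-\ell)^+dx$ is nonincreasing on $[0,\infty)$ and right-continuous at $0$, where it may be infinite. Since $(u-\ell)^+\leq\ell^{1-p}|u|^p$, it is finite and continuous on $(0,\infty)$ and tends to zero at infinity. We may therefore define
$$
\ell(u):=\min\Big\{\ell\geq0:\int_{\bR^d}(u-\ell)^+dx\leq n\Big\},\qquad \pi_nu:=(u-\ell(u))^+ .
$$
Then $\|\pi_nu\|_{L_1}\leq n$, with equality if $\ell(u)>0$. Moreover,
\begin{equation}\label{eq:pi}
\pi_nu=0\ \text{ on }\{u\leq0\},\qquad\pi_nu=u\ \text{ if }u\geq0\text{ and }\|u\|_{L_1}\leq n.
\end{equation}
The truncated equation is
\begin{equation}\label{eq:trunc}
du=\cL u\,dt+\sum_k\xi(\pi_nu)^{1+\lambda}v_k\,dw^k_t;\quad u(0,\cdot)=u_0.
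\end{equation}

\begin{thm}\label{thm:trunc}
Under Assumptions \ref{ass:coeff} and \ref{ass:exp}, for every $u_0\in U_p^\gamma$, $n\in\bN$, and bounded stopping time $\tau$, equation \eqref{eq:trunc} has exactly one solution in $\cH_p^\gamma(\tau)$.
\end{thm}

The proof is given in Section \ref{sec:lip}.

\subsection{The super-linear case}

Written with the processes $w^k$, equation \eqref{eq:intro} reads
\begin{equation}\label{eq:main}
du=\cL u\,dt+\sum_k\xi|u|^{1+\lambda}v_k\,dw^k_t;\quad u(0,\cdot)=u_0.
\end{equation}

\begin{thm}[Choi and Han]\label{thm:main}
Let Assumptions \ref{ass:coeff} and \ref{ass:exp} hold, and let $u_0\in U_p^\gamma\cap L_1(\Omega;L_1)$ be nonnegative. Then \eqref{eq:main} has exactly one solution $u$ in $\cH_{p,loc}^\gamma$, and $u\geq0$. If $\alpha,\beta$ satisfy \eqref{eq:ab} and $0\leq\delta<\gamma-2\beta-d/p$, then almost surely
\begin{equation}\label{eq:holder}
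|u|_{C^{\alpha-1/p}([0,T];C^{\gamma-2\beta-d/p-\delta}(\bR^d))}<\infty\quad\text{for all }T<\infty.
\end{equation}
\end{thm}

The proof is given in Section \ref{sec:super}.

\section{Proof for the Lipschitz case}\label{sec:lip}

Assumptions \ref{ass:coeff} and \ref{ass:exp} are in force from now on. We deduce Theorem \ref{thm:trunc} from the following result, whose exponents are not restricted by Assumption \ref{ass:exp}.

\begin{thm}[{\cite[Theorem 5.1]{Kr}}]\label{thm:krylov}
Let $\tau$ be a bounded stopping time, $0\leq\gamma\leq1$, $p\geq2$, $u_0\in U_p^\gamma$, and $h\in\bH_p^{\gamma-2}(\tau)$. For each $u\in H_p^\gamma$, let $G(t,u)$ be a predictable $H_p^{\gamma-1}(l_2)$-valued process, with $G(t,0)=0$. Suppose that there are $\gamma'<\gamma$ and $N$ such that
$$
\|G(t,u)-G(t,\tilde u)\|_{H_p^{\gamma-1}(l_2)}\leq N\|u-\tilde u\|_{H_p^{\gamma'}}
$$
for all $\omega,t,u,\tilde u$. Then the problem
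$$
du=(\cL u+h)\,dt+\sum_kG^k(t,u)\,dw^k_t;\quad u(0,\cdot)=u_0
$$
has exactly one solution in $\cH_p^\gamma(\tau)$.
\end{thm}

Krylov's hypothesis on the lower order terms is satisfied here because $\|b^iu_{x^i}+cu\|_{H_p^{\gamma-2}}\leq N\|u\|_{H_p^{\gamma-1}}$ and $\|u\|_{H_p^{\gamma'}}\leq\ep\|u\|_{H_p^\gamma}+N_\ep\|u\|_{H_p^{\gamma-2}}$ for all $\gamma'<\gamma$ and $\ep>0$.

The next two lemmas estimate the noise, and the third treats the truncation.

\begin{lem}\label{lem:heat}
There is $\kappa\geq0$ such that $\gamma+d\lambda+\kappa<1$ and
$$
(\rho_t*\mu)(x)\leq N(1+t^{-\kappa}),\quad t>0,\ x\in\bR^d.
$$
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality and translation invariance,
$$
(\rho_t*\mu)(x)=\langle\rho_{t/2}(\cdot-x),\rho_{t/2}\rangle_f\leq\langle\rho_{t/2},\rho_{t/2}\rangle_f=\int\rho_t\,d\mu.
$$
For $t>1$ we have $\rho_t*\mu=\rho_{t-1}*(\rho_1*\mu)\leq\int\rho_1\,d\mu<\infty$. So it suffices to bound $\int\rho_t\,d\mu$ for $t\leq1$.

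In case (i), take $\kappa=1/2$ and use $\rho_t\leq t^{-1/2}\rho_1$. In case (iii), take $\kappa=0$. In case (ii), take
$$
\kappa=\frac{1-\gamma-2d\lambda}{2(1-2\lambda)},\quad\text{so that}\quad 2\kappa-d=\frac{1-\gamma-d}{1-2\lambda}<0.
$$
Since $\lambda<1/4$, we have $0<\kappa<1-\gamma-2d\lambda$. The bound now follows from \eqref{eq:mu}, because $\rho_t(x)\leq Nt^{-\kappa}|x|^{2\kappa-d}$ for $|x|<1$ and $\rho_t(x)\leq N\rho_1(x)$ for $|x|\geq1$.
\end{proof}

\begin{lem}\label{lem:noise}
If $1/p\leq1/q\leq1/p+\lambda$, then $\|g\bv\|_{H_p^{\gamma-1}(l_2)}\leq N\|g\|_{L_q}$ for all $g\in L_q$.
\end{lem}

\begin{proof}
Put $r=2$ in cases (i) and (ii), and $r=1$ in case (iii). In each case $1/q<\lambda+\gamma/d<1/r$, so $q>r$. By density and the boundedness of each $v_k$, we may assume that $g\in C_c^\infty$. Applying \eqref{eq:bessel} to $\phi=\rho_t(x-\cdot)g$ gives
$$
|\rho_t*(g\bv)|_{l_2}^2(x)\leq\iint\rho_t(x-y)\rho_t(x-y+z)\,|g(y)g(y-z)|\,dy\,\mu(dz).
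$$
In case (iii), the right side is at most $f(0)(\rho_t*|g|)^2(x)$. In the other cases, use $2|g(y)g(y-z)|\leq g(y)^2+g(y-z)^2$, and substitute $y+z$ for $y$ in the second term. Integrating first in $z$, we obtain the bound $\sup(\rho_t*\mu)\cdot(\rho_t*g^2)(x)$. Thus, by Lemma \ref{lem:heat}, in all cases
$$
|\rho_t*(g\bv)|_{l_2}\leq N(1+t^{-\kappa/2})(\rho_t*|g|^r)^{1/r}.
$$
Young's convolution inequality from $L_{q/r}$ to $L_{p/r}$ yields
$$
\|\rho_t*(g\bv)\|_{L_p(l_2)}\leq N(1+t^{-\kappa/2})\,t^{-\frac d2(\frac1q-\frac1p)}\|g\|_{L_q}\leq N\big(1+t^{-(\kappa+d\lambda)/2}\big)\|g\|_{L_q}.
$$
Now apply Minkowski's inequality to the identity
$$
(1-\Delta)^{(\gamma-1)/2}(g\bv)=\frac1{\Gamma(\frac{1-\gamma}2)}\int_0^\infty t^{-(1+\gamma)/2}e^{-t}\,\rho_t*(g\bv)\,dt .
$$
The resulting integral in $t$ converges because $\gamma+d\lambda+\kappa<1$.
\end{proof}

\begin{lem}\label{lem:pi}
For $u,\tilde u\in L_p$, we have $\|\pi_nu-\pi_n\tilde u\|_{L_p}\leq2\|u-\tilde u\|_{L_p}$.
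\end{lem}

\begin{proof}
Put $y=u-\tilde u$ and $\eta=\ell(u)-\ell(\tilde u)$. By symmetry, assume that $\eta\geq0$. Since $s\mapsto s^+$ is nondecreasing and $1$-Lipschitz, there is a measurable function $0\leq\theta\leq1$ such that
$$
\pi_nu-\pi_n\tilde u=\theta\,(y-\eta).
$$
It suffices to show that $\|\eta\theta\|_{L_p}\leq\|y\|_{L_p}$, and we may assume that $\eta>0$. Then $\ell(u)>0$, so $\int\pi_nu\,dx=n\geq\int\pi_n\tilde u\,dx$. Multiplying the convexity inequality $\eta^p\leq|y|^p-p\eta^{p-1}(y-\eta)$ by $\theta$, we get
$$
(\eta\theta)^p\leq\eta^p\theta\leq|y|^p-p\eta^{p-1}(\pi_nu-\pi_n\tilde u).
$$
Integration over $\bR^d$ gives the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:trunc}]
Let $G(t,u):=\xi(t)(\pi_nu)^{1+\lambda}\bv$ and $1/q=1/p+\lambda$. For $a,b\geq0$ we have $|a^{1+\lambda}-b^{1+\lambda}|\leq(1+\lambda)(a+b)^\lambda|a-b|$. Hence Lemma \ref{lem:noise}, H\"older's inequality, and Lemma \ref{lem:pi} give
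\begin{align*}
\|G(t,u)-G(t,\tilde u)\|_{H_p^{\gamma-1}(l_2)}
&\leq N\|(\pi_nu)^{1+\lambda}-(\pi_n\tilde u)^{1+\lambda}\|_{L_q}\\
&\leq N\|\pi_nu+\pi_n\tilde u\|_{L_1}^\lambda\|\pi_nu-\pi_n\tilde u\|_{L_p}
\leq Nn^\lambda\|u-\tilde u\|_{L_p}.
\end{align*}
Also, $G(t,0)=0$, and $G(\cdot,u)$ is predictable as the image of a predictable $L_q$-valued process under a bounded operator. So Theorem \ref{thm:krylov} applies with $\gamma'=0$ and $h=0$.
\end{proof}

\section{Proof for the super-linear case}\label{sec:super}

Let $u_0$ be as in Theorem \ref{thm:main}. By uniqueness, the solutions of \eqref{eq:trunc} for $\tau=1,2,\dots$ define one process $u_n$ on $[0,\infty)$. By \eqref{eq:paths}, its paths are continuous in $L_p\cap C_0$. For $\phi\in\cS$,
\begin{equation}\label{eq:M}
M^\phi_t:=(u_n(t),\phi)-(u_0,\phi)-\int_0^t(u_n(s),\cL^*\phi)\,ds
\end{equation}
is a continuous martingale with quadratic variation
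\begin{equation}\label{eq:qv}
\langle M^\phi\rangle_t=\int_0^t\sum_k\big(\xi(s)(\pi_nu_n(s))^{1+\lambda}v_k,\phi\big)^2ds.
\end{equation}
We show that $u_n$ is nonnegative and that its mass rarely exceeds $n$. The first fact rests on a deterministic lemma, which is proved in Appendix \ref{sec:app}.

\begin{lem}[Maximum principle]\label{lem:max}
Fix $\omega$ in the coefficients of $\cL$. Let $u\in C([0,\infty);C_0)$ and $u(0)\geq0$. If $u_t=\cL u$ in the sense of distributions in the open set $\{(t,x):t>0,\ u(t,x)<0\}$, then $u\geq0$.
\end{lem}

\begin{lem}\label{lem:pos}
Almost surely, $u_n\geq0$ on $[0,\infty)\times\bR^d$.
\end{lem}

\begin{proof}
Let $O:=\{(t,x):t>0,\ u_n(t,x)<0\}$. By \eqref{eq:pi} and \eqref{eq:qv}, $\langle M^\phi\rangle$ is constant on every interval $I$ such that $I\times\operatorname{supp}\phi\subset O$. With probability one, a continuous martingale is constant on all intervals on which its quadratic variation is constant \cite[Proposition IV.1.13]{RY}. Apply this to a countable family of functions $\phi$ that contains, for every open ball $B$ with rational center and radius, a $C^2$-dense subset of $C_c^\infty(B)$.

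Outside a single null set, \eqref{eq:M} then shows that $\partial_tu_n=\cL u_n$ in the sense of distributions in every open cylinder $I\times B\subset O$ with such a base $B$. These cylinders cover $O$, so the equation holds in $O$. Lemma \ref{lem:max} now applies to each of these paths.
\end{proof}

\begin{lem}\label{lem:mass}
There is $N_0=N_0(d,K)$ such that, for all $n\in\bN$ and $T<\infty$,
$$
\bP\Big(\sup_{t\leq T}\|u_n(t)\|_{L_1}>n\Big)\leq\frac{e^{N_0T}}n\,\bE\|u_0\|_{L_1}.
$$
\end{lem}

\begin{proof}
For $R\geq1$, let $\psi_R(x):=\exp\big(1-\sqrt{1+|x/R|^2}\big)$. Then $\psi_R\in\cS$, $\psi_R\uparrow1$ as $R\uparrow\infty$, and $|D\psi_R|+|D^2\psi_R|\leq N(d)\psi_R$. Hence $\cL^*\psi_R\leq N_0\psi_R$ with $N_0=N_0(d,K)\geq0$. By \eqref{eq:M} and Lemma \ref{lem:pos}, $e^{-N_0t}(u_n(t),\psi_R)$ is a nonnegative continuous supermartingale. Its maximal inequality gives
$$
\bP\Big(\sup_{t\leq T}(u_n(t),\psi_R)>n\Big)\leq\frac{e^{N_0T}}n\,\bE\|u_0\|_{L_1}.
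$$
As $R\uparrow\infty$, these events increase to the one in the statement.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
\emph{Step 1. Uniqueness.} Let $u,\tilde u\in\cH_{p,loc}^\gamma$ solve \eqref{eq:main}, and choose bounded stopping times $\sigma_m\uparrow\infty$ with $u,\tilde u\in\cH_p^\gamma(\sigma_m)$. By \eqref{eq:paths}, both processes are continuous in $C_0$. We may therefore decrease $\sigma_m$, keeping $\sigma_m\uparrow\infty$, so that $|u|+|\tilde u|\leq m$ for $t<\sigma_m$. On $[0,\sigma_m]$, both processes then solve the equation of Theorem \ref{thm:krylov} with $h=0$ and
$$
G(t,u)=\xi(t)(|u|\wedge m)^{1+\lambda}\bv .
$$
By Lemma \ref{lem:noise} with $q=p$, this map is Lipschitz from $L_p$ to $H_p^{\gamma-1}(l_2)$, uniformly in $(\omega,t)$. Hence $u=\tilde u$ on $[0,\sigma_m]$ for every $m$.

\emph{Step 2. Existence and regularity.} Put
$$
\tau_n:=n\wedge\inf\{t\geq0:\|u_n(t)\|_{L_1}>n\}.
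$$
This is a stopping time, because $u_n$ is continuous in $L_p$ and the set $\{g\in L_p:\|g\|_{L_1}>n\}$ is open by Fatou's lemma. Let $m\geq n$. By \eqref{eq:pi} and Lemma \ref{lem:pos},
$$
\pi_mu_n(t)=u_n(t)=|u_n(t)|\quad\text{for }t<\tau_n.
$$
Thus, on $[0,\tau_n]$, the process $u_n$ solves both \eqref{eq:main} and the truncated equation with index $m$. The uniqueness in Theorem \ref{thm:trunc} gives $u_m=u_n$ on $[0,\tau_n]$, and hence $\tau_m\geq\tau_n$. By Lemma \ref{lem:mass}, $\bP(\tau_n<T)\to0$ for every $T$, so $\tau_n\uparrow\infty$ almost surely.

Setting $u:=u_n$ on $[0,\tau_n]$ now defines a nonnegative solution of \eqref{eq:main} in $\cH_{p,loc}^\gamma$. Finally, \eqref{eq:holder} follows from \eqref{eq:paths} with $\tau=\tau_n$, since almost surely every $T$ is exceeded by some $\tau_n$.
\end{proof}

\appendix

\section{Proof of the maximum principle (Lemma \ref{lem:max})}\label{sec:app}

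We use the classical energy method with a truncated test function, after a cutoff that supplies the necessary regularity. Replacing $u$ by $e^{-Kt}u$ and $c$ by $c-K$, we may assume that $c\leq0$. Let $O$ be the open set in the lemma, and fix $T,\ep>0$. Since $u\in C([0,T];C_0)$ and $u(0)\geq0$, the set
$$
Q:=\{(t,x):0\leq t\leq T,\ u(t,x)\leq-\ep\}
$$
is a compact subset of $O$. Choose $\chi\in C_c^\infty(O)$ with $0\leq\chi\leq1$ and $\chi=1$ near $Q$. The function $y:=\chi u$ is continuous and compactly supported, and on $(0,T)\times\bR^d$ it satisfies
$$
y_t=\cL y+h^0+h^j_{x^j};\quad y(0,\cdot)=0,
$$
where
$$
h^j:=-2a^{ij}\chi_{x^i}u,\qquad h^0:=\big(\chi_t-a^{ij}\chi_{x^ix^j}-b^i\chi_{x^i}+2(a^{ij}\chi_{x^i})_{x^j}\big)u .
$$
These functions are bounded, have compact support, and vanish on $Q$. In particular, $h^0+h^j_{x^j}\in L_2(0,T;H_2^{-1})$. Apply Theorem \ref{thm:krylov} to this nonrandom equation, with $p=2$ and $G=0$. Existence for $\gamma=1$ and uniqueness for $\gamma=0$ show that $y\in L_2(0,T;H_2^1)$, and hence $y_t\in L_2(0,T;H_2^{-1})$.

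Let $z:=(y+\ep)^-$ on $[0,T]\times\bR^d$. We have $u\leq y\leq0$ on $O$ and $y=0$ elsewhere, so $\{z>0\}\subset Q$. Also, $Dz=-1_{\{z>0\}}Dy$. Thus $h^0+h^j_{x^j}$ contributes nothing when the equation is tested with $z$. The chain rule, justified as usual by mollifying in time, gives for almost every $t\leq T$
$$
\frac12\frac d{dt}\|z\|_{L_2}^2=-(y_t,z)=\int_{\bR^d}\Big(-a^{ij}z_{x^i}z_{x^j}+(b^i-a^{ij}_{x^j})z_{x^i}z-cyz\Big)dx\leq N\|z\|_{L_2}^2 .
$$
The last step uses ellipticity, Young's inequality, and $cyz\geq0$. Since $z(0)=0$, Gronwall's inequality yields $z=0$. Therefore $u=y\geq-\ep$ on $Q$, and so $u\geq-\ep$ on $[0,T]\times\bR^d$. As $T$ and $\ep$ are arbitrary, $u\geq0$. \qed

\end{document}
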